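# An optimal Assmus–Mattson theorem for composition classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morales and Tanaka gave a sufficient condition, in terms of the compositions and the dual distance of a code, for the words of each composition to support a $t$-design. We replace it by a weaker condition on the same data and prove that the new condition is best possible. The gain in $t$ can be arbitrarily large. We also obtain the optimal criterion for coloured designs, a dual theorem, and an optimal two-sided theorem. As an application, every Lee composition class of the $\mathbb Z_4$-Goethals-like codes and of their duals is a coloured $3$-design.

## 1. Introduction

### 1.1 Setting

Let $I=\{0,\dots,s\}$ with $s\ge1$. Let $X$ be a finite alphabet with a surjective *colouring* $\kappa:X\to I$. A *code* is a non-empty finite multiset $C$ of words in $X^n$, and $\hat C$ is its multiplicity function.

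The *composition* $\operatorname{comp}(x)\in\mathbb N^I$ of a word counts its coordinates of each colour, including colour $0$. The *weight* of a composition $\beta$ is $n-\beta_0$. We write $|\gamma|=\sum_{i\in I}\gamma_i$. The unit vectors are $e_0,\dots,e_s$, and $\mathbf 1$ is their sum.

The *class* $C_\beta$ consists of the words of $C$ of composition $\beta$. Put
$$S=\{\beta:C_\beta\neq\emptyset\},\qquad N_\beta(T,\gamma)=\#\{x\in C_\beta:\operatorname{comp}(x|_T)=\gamma\},$$
where $T$ is a set of coordinates.

- $C_\beta$ *supports a $t$-design* if, for each $r\le t$, the number $N_\beta(T,re_0)$ is the same for all $r$-sets $T$. By inclusion–exclusion, this says that the supports $\{\ell:\kappa(x_\ell)\ne0\}$ form an $r$-design for each $r\le t$, with repeated blocks allowed.
- $C_\beta$ is a *coloured $t$-design* [3] if, for every $\gamma$ with $|\gamma|\le t$, the number $N_\beta(T,\gamma)$ is the same for all $|\gamma|$-sets $T$.

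The *dual distance* $\delta^*$ is the largest $d\le n+1$ such that the projection of $C$ to any $d-1$ coordinates is uniform.

In the **scheme case**, $(X,\{R_i\}_{i\in I})$ is a commutative association scheme with base vertex $x_0$, and $\kappa(x)=i$ when $(x_0,x)\in R_i$. Let $E_i$ be its primitive idempotents and $P,Q$ its eigenmatrices. For $j\in I^n$ put $\mathbf E_j=E_{j_1}\otimes\dots\otimes E_{j_n}$. Let $\mathbf E_\beta$ be the sum of the $\mathbf E_j$ with $j$ of composition $\beta$, and put
$$S^*=\{\beta:\mathbf E_\beta\hat C\ne0\}.$$
The least positive weight in $S^*$, if there is one, is $\delta^*$ [6]. For an additive code over a translation scheme, $S^*$ is the set of compositions of $C^\perp$.

For a finite set $Y$ of compositions, let $\mu(Y)$ be the least $m$ such that every function on $Y$ is given by a polynomial of degree at most $m$. Put $\mu(\emptyset)=-\infty$.

### 1.2 The best previous result

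**Theorem (Morales–Tanaka [13, Theorem 3.1]).** *In the scheme case, let $C$ have no repeated words, with $1<|C|<|X|^n$. Put $S_r=\{\beta\in S:r\le\beta_0\le n-r\}$. If*
$$\mu(S_r)<\delta^*-r\qquad(1\le r\le t),\tag{MT}$$
*then every class of $C$ supports a $t$-design.*

The results of [13] generalize the theorems of Assmus–Mattson [1], Tanabe [16] and Shin–Kumar–Helleseth [14]. To my knowledge, (MT) has remained the strongest general criterion for composition classes. Later Assmus–Mattson theorems, such as [11, 12, 17], concern Hamming weight classes. Coloured designs have been obtained for particular codes by invariant theory [3, 4, 5].

Morales and Tanaka point out three limitations in [13, §5]:

1. For the extended quadratic residue code of length $12$ over $\mathbb F_4$, (MT) gives $t=2$, although the true value is $3$.
2. The dual of (MT) does not seem to imply the conclusion when $s>1$.
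3. For the $\mathbb Z_4$-Goethals codes, the general theorems give only $2$-designs.

### 1.3 New results

Let $S$ be a set of compositions, $d$ an integer, and $1\le r\le n$. An **$r$-obstruction for $(S,d)$** is a family $(v_\beta)_{\beta\in S}$ of complex forms of degree $r$ in $y_0,\dots,y_s$ such that

- **(O1)** $v_\beta(y+z\mathbf 1)=v_\beta(y)$ for all scalars $z$;
- **(O2)** $\deg_{y_i}v_\beta\le\beta_i$ for all $i\in I$;
- **(O3)** $\sum_\beta f(\beta)v_\beta=0$ for every polynomial $f$ of degree less than $d-r$.

This is a finite linear system depending only on $S$, $d$ and $r$. We set $v_\beta=0$ for $\beta\notin S$.

**Theorem A.** *Let $C$ be a code with composition set $S$ and dual distance $\delta^*$. Let $\alpha\in S$ and $1\le t\le n$. Consider all $r$-obstructions $v$ for $(S,\delta^*)$ with $1\le r\le t$.*

*(a) If $v_\alpha(e_0)=0$ for all of them, then $C_\alpha$ supports a $t$-design.*

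*(b) If $v_\alpha=0$ for all of them, then $C_\alpha$ is a coloured $t$-design.*

*(c) If the hypothesis of (a) or (b) fails, then the corresponding conclusion fails for some code $C'$ in $X^n$ with the same dual distance as $C$ and with class sizes proportional to those of $C$.*

No association scheme is needed here. By (c), no theorem valid for all codes can deduce more about these design properties from $S$ and $\delta^*$, even if it also uses the relative class sizes.

The code $C'$ may have repeated words. Section 4 shows how to remove them by enlarging every colour class of the alphabet. Optimality within the narrower class of additive codes is not claimed.

The next test can be applied by hand. For $|\gamma|=r$ put
$$S[\gamma]=\{\beta\in S:\ \gamma_i\le\beta_i\le n-r\text{ for all }i\in I\}.$$
Call $\gamma$ *good* for $(S,d)$ if $\mu(S[\gamma])<d-r$.

**Proposition B.** *Let $v$ be an $r$-obstruction for $(S,d)$, and let $\gamma$ range over vectors with $|\gamma|=r$. If $\gamma$ is good, then $y^\gamma$ occurs in no $v_\beta$. Moreover:*

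*(a) If for some $a\in\{0,\dots,r\}$ all $\gamma$ with $\gamma_0=a$ are good, then $v_\beta(e_0)=0$ for all $\beta$.*

*(b) If for some $i\in I$ all $\gamma$ with $\gamma_i=0$ are good, then $v=0$.*

Since $S[re_0]=S_r$, the Morales–Tanaka theorem follows from Theorem A(a) and the single case $a=r$ of Proposition B(a).

To a family $v$ satisfying (O1) and (O2) we attach the polynomial
$$F_v(\xi,\eta)=\sum_\beta\xi^\beta\,v_\beta(\eta_0/\xi_0,\dots,\eta_s/\xi_s).$$
The *types* of a polynomial $F(\xi,\eta)$ are the vectors $\rho+\gamma$ for which $\xi^\rho\eta^\gamma$ occurs in $F$. For a matrix $M$ write $F^M(\xi,\eta)=F(M\xi,M\eta)$.

In the scheme case, a *two-sided $r$-obstruction* is a family $(v_\beta)_{\beta\in S}$ of forms of degree $r$ satisfying (O1) and (O2) such that all types of $F_v^Q$ lie in $S^*$.

**Theorem C.** *Assume the scheme case.*

*(a) (Dual theorem.) Let $\delta$ be the least positive weight in $S$. If $(S^*,\delta)$ has no non-zero $r$-obstruction for $1\le r\le t$, then every class of $C$ is a coloured $t$-design.*

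*(b) (Two-sided theorem.) All three parts of Theorem A hold with two-sided obstructions in place of obstructions. In part (c), $C'$ then has the same set $S^*$ as $C$.*

Section 5 shows that Theorem A gives the true value $t=3$ for the code over $\mathbb F_4$, that its gain over (MT) is unbounded, and that the literal dual of (MT) is insufficient. Section 6 treats the Goethals codes.

The proofs use the harmonic functions of Delsarte [7], following Bachoc [2] and Tanabe [15, 16]. They also use the Jacobi polynomials of [3] and their MacWilliams identity. The use of multivariate interpolation comes from [13, 16]. The new step is to attach a whole form $v_\beta$ to each class, subject to (O1) and (O2). Condition (MT) uses only the value $v_\beta(e_0)$.

## 2. Harmonic enumerators

Let $\mathcal H_r$ be the space of polynomials $F(\xi,\eta)$ that are homogeneous of degree $n-r$ in $\xi$ and of degree $r$ in $\eta$, and that satisfy
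$$F(\xi,\eta+z\xi)=F(\xi,\eta)\quad\text{for all }z.\tag{1}$$
This space is stable under every substitution $F\mapsto F^M$.

**Lemma 1.** *The map $v\mapsto F_v$ is a linear bijection from the families satisfying (O1) and (O2), indexed by all compositions, onto $\mathcal H_r$. The types of $F_v$ are the $\beta$ with $v_\beta\ne0$. Every type satisfies $\max_i\beta_i\le n-r$.*

*Proof.* The coefficient of $y^\gamma$ in $v_\beta$ is the coefficient of $\xi^{\beta-\gamma}\eta^\gamma$ in $F_v$. So (O2) says that $F_v$ is a polynomial, and (O1) is equivalent to (1). This gives the first two claims.

Suppose $\beta_i>n-r$. By (O2), the restriction of $v_\beta$ to $y_i=0$ has degree at most $n-\beta_i<r$, so it vanishes. By (O1), $v_\beta(y)=v_\beta(y-y_i\mathbf 1)=0$. ∎

**Lemma 2.** *Let $M$ be invertible with $Me_0=\mathbf 1$, and let $v$ satisfy (O1) and (O2). Then (O3) holds if and only if every type of $F_v^M$ has weight at least $d$.*

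*Proof.* Write $F=F_v=\sum_\gamma F_\gamma(\xi)\eta^\gamma$. Then
$$\sum_\beta\xi^\beta v_\beta(y)=\sum_\gamma\xi^\gamma F_\gamma(\xi)y^\gamma.$$
The partial derivatives of $\xi^\beta$ at $\mathbf 1$ are products of falling factorials in the $\beta_i$. Those of order less than $d-r$ span the polynomials in $\beta$ of degree less than $d-r$. Hence (O3) says that each $\xi^\gamma F_\gamma$, or equivalently each $F_\gamma$, vanishes to order at least $d-r$ at $\mathbf 1$.

Put $G=F^M$. The last condition says that $G(\cdot,\eta)$ vanishes to order at least $d-r$ at $e_0$ for every $\eta$. By homogeneity, this is equivalent to:

$(*)$ every monomial of $G$ has degree at least $d-r$ in $\xi_1,\dots,\xi_s$.

The weight of the type of a monomial is its total degree in the variables $\xi_i,\eta_i$ with $i\ne0$. Since $G$ has degree $r$ in $\eta$, $(*)$ holds if all types have weight at least $d$.

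Conversely, (1) gives $G(\xi,\eta)=G(\xi,\eta')$ with $\eta'=\eta-(\eta_0/\xi_0)\xi$. Here $\eta'_0=0$, and every other $\eta_i'$ is homogeneous of degree $1$ in the variables of non-zero index. So $(*)$ forces every type to have weight at least $(d-r)+r=d$. ∎

Let $k_i=|\kappa^{-1}(i)|$. Fix an invertible matrix $Q$ with
$$Qe_0=\mathbf 1,\qquad \sum_ik_iQ_{ij}=0\quad(j\ne0).$$
In the scheme case we take the second eigenmatrix, $Q_{\kappa(x)j}=|X|(E_j)_{x_0x}$, which has these properties.

For $g:X^n\to\mathbb C$ define $\phi_g:I^n\to\mathbb C$ by $\phi_g(u)=\sum_{\kappa(x)=u}g(x)$, with $\kappa$ applied coordinatewise. Write $\phi_C$ for $\phi_{\hat C}$. For any $\phi:I^n\to\mathbb C$ put
$$\phi^*(j)=\sum_u\phi(u)\prod_\ell Q_{u_\ell j_\ell},\qquad
J_T[\phi]=\sum_u\phi(u)\prod_{\ell\notin T}\xi_{u_\ell}\prod_{\ell\in T}\eta_{u_\ell}.$$
Expanding the products gives the MacWilliams identity
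$$J_T[\phi^*]=J_T[\phi]^Q.\tag{2}$$

If $j$ has weight less than $\delta^*$, then $C$ is uniform on the coordinates where $j_\ell\neq0$. The choice of $Q$ therefore gives
$$\phi_C^*(j)=0\quad\text{if the weight of }j\text{ lies strictly between }0\text{ and }\delta^*.\tag{3}$$

In the scheme case, with $\mathbf x_0=(x_0,\dots,x_0)$, we have
$$\phi_g^*(j)=|X|^n(\mathbf E_jg)(\mathbf x_0).\tag{4}$$
Hence $\phi_C^*(j)=0$ unless the composition of $j$ lies in $S^*$.

For a translation scheme, $Q_{\kappa(x)j}$ is the sum of $\varepsilon(x)$ over the characters $\varepsilon$ of dual colour $j$. For additive $C$, orthogonality of characters then gives
$$\phi_C^*=|C|\,\phi_{C^\perp}.\tag{5}$$

A function $h$ on the $r$-sets of coordinates, $r\ge1$, is *harmonic of degree $r$* if $\sum_{T\supset U}h(T)=0$ for every $(r-1)$-set $U$. Summing over $U$ shows that $\sum_Th(T)=0$. Define
$$F_{C,h}=\sum_Th(T)J_T[\phi_C],\qquad
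v^h_\beta(y)=\sum_{|\gamma|=r}\sum_Th(T)N_\beta(T,\gamma)\,y^\gamma .\tag{6}$$
Comparing coefficients gives $F_{C,h}=F_{v^h}$.

**Lemma 3.** *The family $v^h$ is an $r$-obstruction for $(S,\delta^*)$. In the scheme case it is also a two-sided $r$-obstruction.*

*Proof.* The operator $\sum_i\xi_i\,\partial/\partial\eta_i$ sends $J_T[\phi_C]$ to $\sum_{\ell\in T}J_{T\setminus\{\ell\}}[\phi_C]$. Since $h$ is harmonic, it annihilates $F_{C,h}$, which is equivalent to (1). So $F_{C,h}\in\mathcal H_r$, and (O1) and (O2) hold. Clearly $v^h_\beta=0$ for $\beta\notin S$.

By (2), each type of $F_{C,h}^Q$ is the composition of some $j$ with $\phi_C^*(j)\ne0$. Lemma 1 excludes the type $ne_0$. By (3), all types have weight at least $\delta^*$, and Lemma 2 gives (O3). In the scheme case, (4) shows that all types lie in $S^*$. ∎

**Lemma 4.** *Let $h$ range over all harmonic functions of degrees $1,\dots,t$. The class $C_\alpha$ is a coloured $t$-design if and only if $v^h_\alpha=0$ for all $h$. It supports a $t$-design if and only if $v^h_\alpha(e_0)=0$ for all $h$.*

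*Proof.* Necessity follows from (6) and $\sum_Th(T)=0$.

For sufficiency, we show by induction on $r=|\gamma|$ that $N_\alpha(T,\gamma)$ is independent of $T$. The case $r=0$ is trivial. For an $(r-1)$-set $U$, double counting gives
$$\sum_{T\supset U}N_\alpha(T,\gamma)=\sum_{i:\gamma_i>0}(\alpha_i-\gamma_i+1)\,N_\alpha(U,\gamma-e_i).$$
By induction this is independent of $U$.

Let $h(T)$ be $N_\alpha(T,\gamma)$ minus its mean over $T$. The sums $\sum_{T\supset U}h(T)$ are all equal and add up to zero, so $h$ is harmonic. The coefficient of $y^\gamma$ in $v_\alpha^h$ is $\sum_Th(T)^2$. It vanishes by hypothesis, so $h=0$.

For $\gamma=re_0$ the induction uses only $(r-1)e_0$, and the coefficient in question is $v^h_\alpha(e_0)$. This proves the second statement. ∎

## 3. Proofs of the sufficient conditions

Lemmas 3 and 4 prove parts (a) and (b) of Theorem A, and their two-sided versions in Theorem C(b).

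*Proof of Theorem C(a).* Let $h$ be harmonic of degree $r\le t$. By Lemmas 1 and 3, $F_{C,h}^Q=F_w$ for a family $w$ on $S^*$ satisfying (O1) and (O2).

We have $QP=|X|\cdot\mathrm{Id}$ and $Pe_0=\mathbf 1$, so $F_w^P=|X|^nF_{C,h}$. The types of this polynomial lie in $S\setminus\{ne_0\}$, and so have weight at least $\delta$. By Lemma 2, $w$ is an $r$-obstruction for $(S^*,\delta)$. Hence $w=0$, so $F_{C,h}=0$, and Lemma 4 applies. ∎

*Proof of Proposition B.* Let $c_\beta$ be the coefficient of $y^\gamma$ in $v_\beta$. By (O2) and Lemma 1, $c_\beta=0$ outside $S[\gamma]$. If $\gamma$ is good, the indicator function of each point of $S[\gamma]$ is given on $S[\gamma]$ by a polynomial of degree less than $d-r$. Then (O3) gives $c_\beta=0$ for all $\beta$.

(a) By (O1),
$$v_\beta(z,1,\dots,1)=(z-1)^rv_\beta(e_0).$$
The coefficient of $z^a$ is zero on the left and $\pm\binom ra v_\beta(e_0)$ on the right.

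(b) The restriction of $v_\beta$ to $y_i=0$ vanishes, so $v_\beta=0$ by (O1). ∎

## 4. Proof of optimality

We prove Theorem A(c) and its two-sided version together. Let $\Sigma$ be the set of compositions of weight at least $\delta^*$ in the one-sided case, and let $\Sigma=S^*$ in the two-sided case.

By assumption there is an obstruction $v$ of some degree $r\le t$ such that a monomial $y^\gamma$ occurs in $v_\alpha$. If the hypothesis of (a) fails, we take $\gamma=re_0$. All types of $F_v^Q$ lie in $\Sigma$, by Lemma 2 or by definition. In particular $\delta^*\le n$ in the one-sided case. We construct $C'$ so that its count $N_\alpha(T,\gamma)$ depends on $T$.

Call $g:X^n\to\mathbb C$ *flat* if $g(x)$ depends only on $\kappa(x)$. In the scheme case,
$$g\text{ flat and }\phi_g^*(j)=0\ \Longrightarrow\ \mathbf E_jg=0.\tag{7}$$
Indeed, the $x_0$-columns of $E_0,\dots,E_s$ form a basis of the functions on $X$ that are constant on colour classes, because $Q$ is invertible. So a flat $g$ equals $\sum_ja_j\mathbf E_j\hat{\mathbf x}_0$, where $\hat{\mathbf x}_0$ is the indicator of $\mathbf x_0$. By (4), $\phi_g^*(j)=a_j\prod_\ell\operatorname{rank}E_{j_\ell}$. This proves (7).

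**Step 1: a perturbation.** Let $T_0=\{1,\dots,r\}$, and let $\Gamma$ be its stabilizer in the symmetric group. The $\Gamma$-orbits on $I^n$ correspond to the monomials of bidegree $(n-r,r)$. So there is a unique $\Gamma$-invariant $\psi$ with $J_{T_0}[\psi]=F_v$.

The function $\psi^*$ is also $\Gamma$-invariant, and $J_{T_0}[\psi^*]=F_v^Q$. Hence $\psi$ is supported on words with composition in $S$, and $\psi^*$ on words with composition in $\Sigma$.

Define the flat function
$$g(x)=\psi(\kappa(x))\Big/\prod_\ell k_{\kappa(x_\ell)},$$
so that $\phi_g=\psi$. It has three properties.

**(P1)** *$g$ is supported on words with composition in $S$, and it sums to zero over the words of each composition.*

The sum for composition $\beta$ is $v_\beta(\mathbf 1)=v_\beta(0)=0$.

**(P2)** *In the one-sided case, every marginal of $g$ on $\delta^*-1$ coordinates is zero. In the two-sided case, $\mathbf E_\beta g=0$ for $\beta\notin S^*$.*

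The second claim follows from (7). For the first, let $|U|=\delta^*-1$. The transform of the marginal of $\psi$ on $U$ consists of the values $\psi^*(j)$ with $j$ zero outside $U$. These all vanish. The transform is invertible, so this marginal is zero. Dividing it by $\prod_{\ell\in U}k_{\kappa(x_\ell)}$ gives the marginal of $g$.

**(P3)** *The count $N_\alpha(T,\gamma)$, with words weighted by $g$, is not constant in $T$.*

Its value at $T_0$ is the non-zero coefficient of $y^\gamma$ in $v_\alpha$. Its sum over all $T$ is $v_\alpha(\mathbf 1)\prod_i\binom{\alpha_i}{\gamma_i}=0$.

**Step 2: rationality.** Conditions (P1) and (P2) form a homogeneous linear system in $g$ defined over $\mathbb Q$. This needs comment only in the two-sided case. There (P2) says that $Ag=0$ for every $A$ in the span of the $\mathbf E_\beta$ with $A\hat C=0$. That span is the Bose–Mesner algebra of the extension scheme on $X^n$, which has a basis of $0$–$1$ matrices. As $\hat C$ is integral, the subspace defined by $A\hat C=0$ has a rational basis.

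The solution space is therefore spanned by rational functions, and at least one of them satisfies (P3). Replace $g$ by such a function.

**Step 3: positivity.** Average $\hat C$ over the group generated by the coordinate permutations and the colour-preserving permutations of $X$ in each coordinate. Call the result $w_0$.

The function $w_0$ is rational and flat. It is positive exactly on the words with composition in $S$. It has the same class sums as $\hat C$, and uniform marginals on any $\delta^*-1$ coordinates. Also, $\phi_{w_0}^*$ is the average of $\phi_C^*$ over coordinate permutations. So in the scheme case (7) gives $\mathbf E_\beta w_0=0$ for $\beta\notin S^*$.

Put
$$w=\hat C+aw_0+bg,$$
where $a>0$ is a small rational number and $b$ is a much smaller one. Then $w\ge0$, and its class sums are $(1+a)|C_\beta|$.

Non-uniformity of a marginal on $\delta^*$ coordinates persists under small perturbations, and so does $\mathbf E_\beta\hat C\ne0$. By (P2), $w$ therefore has the same dual distance as $C$, and in the two-sided case the same set $S^*$.

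Property (P3) holds for $w$ for all but at most one value of $b$. Clearing denominators gives the multiplicity function of the required code $C'$. This completes the proofs of Theorems A and C. ∎

**Removing repeated words in Theorem A.** Let $w$ now be the multiplicity function of $C'$, and take an integer $L\ge\max w$. Colour $X\times\mathbb Z_L$ through its first factor, and put
$$C''=\{(x,z)\in X^n\times\mathbb Z_L^n:\ z_1+\dots+z_n\in\{1,\dots,w(x)\}\}.$$
For a proper subset $U$ of the coordinates, each pair $(x,z|_U)$ extends to exactly $w(x)L^{n-1-|U|}$ words. So the set $C''$ has dual distance $\delta^*$, and its counts $N_\beta(T,\gamma)$ are $L^{n-1}$ times those of $C'$.

## 5. Comparison with (MT)

### 5.1 The quadratic residue code over $\mathbb F_4$

Give each element of $\mathbb F_4$ its own colour. By the table in the last example of [13], the extended quadratic residue code of length $12$ has $\delta^*=6$, and $S$ consists of all permutations of
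$$(12,0,0,0),\quad(6,2,2,2),\quad(4,4,4,0),\quad(5,5,1,1),\quad(3,3,3,3).$$
It is shown there that $\mu(S_3)=3$, so (MT) fails for $t=3$.

**Proposition 5.** *This pair $(S,6)$ has no non-zero $r$-obstruction for $r\le3$. Hence every class of every code with these data is a coloured $3$-design.*

*Proof.* The permutations of $(12,0,0,0)$ lie in no $S[\gamma]$. Use the affine coordinates $p_j=(\beta_0+\beta_j-6)/2$ for $j=1,2,3$. The permutations of $(6,2,2,2)$ and $(4,4,4,0)$ become the cube $\{\pm1\}^3$. The other seven compositions become the origin and the points $\pm2$ on the three axes.

*The cases $r=1,2$.* Every $S[\gamma]$ omits a permutation of $(4,4,4,0)$, which is a vertex of the cube. The polynomials $1,p_j,p_j^2$ interpolate on the seven axis points. The polynomials
$$p_1p_2,\quad p_2p_3,\quad p_3p_1,\quad p_1p_2p_3,\quad p_1p_2^2,\quad p_2p_3^2,\quad p_3p_1^2$$
vanish on the axes. On the cube they are the seven non-trivial characters, so they interpolate on any seven vertices. Thus $\mu(S[\gamma])\le3<6-r$, and every $\gamma$ is good.

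*The case $r=3$.* The set $S[2e_0+e_1]$ consists of the ten points
$$(0,0,0),\ (2,0,0),\ (0,2,0),\ (0,0,2),\ (1,\pm1,\pm1),\ (-1,1,-1),\ (-1,-1,1).$$
A polynomial of degree at most $2$ vanishing at the first four has the form
$$\sum_ja_j(p_j^2-2p_j)+b_1p_2p_3+b_2p_1p_3+b_3p_1p_2 .$$
Vanishing at the four points $(1,\pm1,\pm1)$ gives
$$b_1=0,\qquad b_2=2a_3,\qquad b_3=2a_2,\qquad a_1=a_2+a_3.$$
The last two points then give $a_1\pm(a_3-a_2)=0$. So the polynomial is zero. The polynomials of degree at most $2$ form a space of dimension $10$, so $2e_0+e_1$ is good.

By the symmetry of $S$, no monomial $y_i^2y_j$ with $i\ne j$ occurs in any $v_\beta$. Now (O1) gives $\sum_i\partial v_\beta/\partial y_i=0$. The coefficient of $y_i^2$ in this identity shows that $y_i^3$ does not occur in $v_\beta$. The coefficients of the $y_iy_j$ show that any two of the four square-free coefficients of $v_\beta$ sum to zero. Hence these vanish too, and $v_\beta=0$. ∎

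The value $t=3$ is exact. The class $(5,5,1,1)$ has $132$ words of weight $7$, and $132\binom74/\binom{12}4$ is not an integer. For this particular code the $3$-designs were known from its automorphism group. Proposition 5 shows that $S$ and $\delta^*$ already force them.

### 5.2 The gain is unbounded

**Proposition 6.** *For every $n\ge2$ there is a code in $\mathbb Z_3^n$, without repeated words, for which (MT) fails at $t=1$ while Theorem A(b) applies to every class with $t=n$.*

*Proof.* Use the group scheme of $\mathbb Z_3$, with $Q=(\omega^{ij})$ for a primitive cube root of unity $\omega$. Let $C=\{x:\sum_\ell x_\ell\ne0\}$. Then $\delta^*=n$ and
$$S=\{\beta:\beta_1+2\beta_2\not\equiv0 \pmod 3\}.$$

The non-zero polynomial
$$\xi_0\big[(\xi_0+\omega\xi_1+\omega^2\xi_2)^{n-1}-(\xi_0+\omega^2\xi_1+\omega\xi_2)^{n-1}\big]$$
has all its exponents in $S_1$ and vanishes to order $n-1$ at $\mathbf 1$. Its coefficients therefore give a linear relation on $S_1$ satisfied by all polynomials of degree less than $n-1$. So $\mu(S_1)\ge\delta^*-1$, and (MT) fails.

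Now let $v$ be any $r$-obstruction, and let $\sigma=\operatorname{diag}(1,\omega,\omega^2)$. The description of $S$ gives
$$F_v+F_v^{\sigma}+F_v^{\sigma^2}=0.$$
The matrix $\sigma Q$ is $Q$ with its columns cyclically shifted. So the three polynomials obtained from $F_v^Q$ by cyclically shifting the indices of the variables sum to zero.

By Lemmas 1 and 2, each type $\beta$ of $F_v^Q$ has $\beta_0=0$ and $\beta_1,\beta_2>0$. The three shifts therefore have no type in common. Hence $F_v^Q=0$ and $v=0$. ∎

The designs in this example are complete. Its purpose is to compare the two criteria on identical data.

### 5.3 The literal dual of (MT) is insufficient

Let $C=\{x\in\mathbb Z_3^3:x_1+x_2=x_3\}$. Then $\delta=2$ and $C^\perp=\{0,\pm(1,1,2)\}$. No dual word has weight $1$ or $2$, so (MT) holds for $(S^*,\delta)$ with $t=1$.

However, $C_{(1,1,1)}=\{(1,2,0),(2,1,0)\}$ does not support a $1$-design. This confirms the doubt expressed in [13]. A valid dual criterion is Theorem C(a), which can be checked by Proposition B(b).

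## 6. The Goethals-like codes

Let $m\ge5$ be odd, $n=2^m$, $\theta=\sqrt{n/2}$ and $\gcd(k,m)=1$. Let $R$ be the Galois ring $\mathrm{GR}(4,m)$, with trace $\operatorname{Tr}$. Write $[x]\in R$ for the Teichmüller lift of $x\in\mathbb F_{2^m}$. Let $D\subset\mathbb Z_4^n$ consist of the functions
$$c(x)=\epsilon+\operatorname{Tr}\big(a[x]+2b[x]^{2^k+1}\big),\qquad \epsilon\in\mathbb Z_4,\quad a,b\in R .$$
Its dual $\mathcal G_k=D^\perp$ is the Goethals-like code, and $\mathcal G_1$ is the $\mathbb Z_4$-Goethals code. We use the self-dual Lee scheme, whose colours $0,1,2$ are $\{0\},\{\pm1\},\{2\}$.

We need the following published facts.

- $\mathcal G_k$ has minimum Lee weight $8$. The Lee weights of $D$ lie in $\{0,\,n,\,n\pm\theta,\,n\pm2\theta,\,2n\}$. See [8] for $k=1$ and [9] in general.
- The binary extended Gold code $B=\{\epsilon+\operatorname{tr}(ax+bx^{2^k+1})\}$ has weights $0,\,n/2,\,n/2\pm\theta,\,n$ and dual distance $6$. This is the classical fact that $x^{2^k+1}$ is almost bent.

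From the definition, $D$ reduces modulo $2$ to the Reed–Muller code $\mathrm{RM}(1,m)$, and its even words form $2B$. Hence $\mathcal G_k$ reduces into $B^\perp$, and its even words form $2\,\mathrm{RM}(1,m)^\perp$.

Shin, Kumar and Helleseth [14] showed that the *Hamming weight* classes of $\mathcal G_1$ and its dual support $3$-designs. Lahtonen, Ranto and Vehkalahti [10] obtained $3$-designs with block sizes $7$ and $8$ for every $k$. I have not found the following statement in the literature.

**Theorem D.** *Every Lee composition class of $\mathcal G_k$ and of $\mathcal G_k^\perp$ is a coloured $3$-design.*

*Proof.* Let $h$ be harmonic of degree $r\le3$, and let $v=v^h$ be the family (6) for $D$. By (2) and (5),
$$F_v^Q=|D|\,F_{\mathcal G_k,h}.$$
By Lemma 4, it suffices to prove that $v=0$. As in [14], we treat the even words separately.

*Step 1: moment conditions.* The classes of even words of $\mathcal G_k$ are invariant under the $3$-transitive group $\mathrm{AGL}(m,2)$. So they are coloured $3$-designs and contribute nothing to $F_{\mathcal G_k,h}$.

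Any other word of $\mathcal G_k$ has at least six odd entries and Lee weight at least $8$. It therefore has Hamming weight at least $7$. By Lemma 2, $v$ satisfies (O3) for all polynomials of degree at most $3$.

*Step 2: reduction to one form.* A composition of $D$ has $\beta_1\in\{0,n/2,n\}$. If $\beta_1=n$, then $v_\beta=0$ by Lemma 1.

The code $B$ has three weights strictly between $0$ and $n$, and dual distance $6$. By Theorem A and Proposition B(b), its classes are coloured $3$-designs. So $v_\beta=0$ when $\beta_1=0$.

The Lee weight of a word of composition $\beta$ is $n-(\beta_0-\beta_2)$. The remaining compositions therefore have $\beta_1=n/2$ and $\beta_0-\beta_2=j\theta$ with $j\in\{-2,\dots,2\}$. Denote the corresponding classes and forms by $D_j$ and $v_j$. These compositions are five equally spaced points on a line, so Step 1 gives
$$(v_{-2},v_{-1},v_0,v_1,v_2)=(u,-4u,6u,-4u,u)$$
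for a single form $u$.

*Step 3: one more equation.* We show that $v_1+v_{-1}=0$. Since $[x+y]=[x]+[y]+2[\sqrt{xy}\,]$, every $c\in D$ satisfies
$$c(x+y)-c(x)-c(y)+c(0)=2\Lambda_c(x,y)\tag{8}$$
for some $\mathbb F_2$-bilinear form $\Lambda_c$. In particular, the second differences of $c$ are constant.

Suppose $c$ has $n/2$ odd entries. Its even positions form an affine hyperplane $H$, and $c|_H=2f$ for a Boolean function $f$ of degree at most $2$. Moreover,
$$\beta_0-\beta_2=\sum_{x\in H}(-1)^{f(x)},\qquad |H|=\theta^2 .$$
This sum has absolute value $\theta$ exactly when the alternating form of $f$ is non-degenerate. Adding an affine function to $f$ does not change that form. Hence the set $Y_H$ of words of $D_1\cup D_{-1}$ with even positions $H$ is a union of cosets of $2\,\mathrm{RM}(1,m)$.

The code $D$ is invariant under $x\mapsto\lambda x$ for $\lambda\ne0$. It is also invariant under translations, by (8) and the inclusion $2\,\mathrm{RM}(1,m)\subset D$. These maps generate a group that is transitive on affine hyperplanes. So $|Y_H|$ does not depend on $H$.

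Let $T$ be a set of $r\le3$ points. Such points are affinely independent over $\mathbb F_2$. Therefore the words of $Y_H$ take all $2^{|T\cap H|}$ even patterns on $T\cap H$ equally often. For the same reason, the number of hyperplanes $H$ with $|T\cap H|=i$ depends only on $r$ and $i$.

It follows that the number of words of $D_1\cup D_{-1}$ with a given composition on $T$ is independent of $T$. By (6), $v_1+v_{-1}=0$. Thus $-8u=0$, and $v=0$. ∎

## References

1. E. F. Assmus, Jr. and H. F. Mattson, Jr., New 5-designs, *J. Combin. Theory* 6 (1969).
2. C. Bachoc, On harmonic weight enumerators of binary codes, *Des. Codes Cryptogr.* 18 (1999).
3. A. Bonnecaze, E. Rains and P. Solé, 3-colored 5-designs and $\mathbb Z_4$-codes, *J. Statist. Plann. Inference* 86 (2000).
4. A. Bonnecaze, P. Solé and P. Udaya, Tricolore 3-designs in Type III codes, *Discrete Math.* 241 (2001).
5. H. S. Chakraborty, R. Ishikawa and Y. Tanaka, Jacobi polynomials and design theory II, arXiv:2304.06220.
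6. P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).
7. P. Delsarte, Hahn polynomials, discrete harmonics, and $t$-designs, *SIAM J. Appl. Math.* 34 (1978).
8. A. R. Hammons, Jr., P. V. Kumar, A. R. Calderbank, N. J. A. Sloane and P. Solé, The $\mathbb Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes, *IEEE Trans. Inform. Theory* 40 (1994).
9. T. Helleseth, P. V. Kumar and A. Shanbhag, Codes with the same weight distributions as the Goethals codes and the Delsarte–Goethals codes, *Des. Codes Cryptogr.* 9 (1996).
10. J. Lahtonen, K. Ranto and R. Vehkalahti, 3-designs from all $\mathbb Z_4$-Goethals-like codes with block size 7 and 8, *Finite Fields Appl.* 13 (2007).
11. T. Miezaki, A. Munemasa and H. Nakasora, A note on Assmus–Mattson type theorems, arXiv:2002.11353.
12. R. Misawa and Y. Tanaka, $(r,s)$-designs in the nonbinary Johnson scheme: constructions and linear codes, arXiv:2611.16256.
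13. J. V. S. Morales and H. Tanaka, An Assmus–Mattson theorem for codes over commutative association schemes, *Des. Codes Cryptogr.* 86 (2018); arXiv:1610.07334.
14. D.-J. Shin, P. V. Kumar and T. Helleseth, An Assmus–Mattson-type approach for identifying 3-designs from linear codes over $\mathbb Z_4$, *Des. Codes Cryptogr.* 31 (2004).
15. K. Tanabe, An Assmus–Mattson theorem for $\mathbb Z_4$-codes, *IEEE Trans. Inform. Theory* 46 (2000).
16. K. Tanabe, A criterion for designs in $\mathbb Z_4$-codes on the symmetrized weight enumerator, *Des. Codes Cryptogr.* 30 (2003).
17. X. Wu and J. Zhou, Research on linear codes holding $q$-ary $t$-designs, arXiv:2603.12761.
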